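\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Maximal Regularity for Rough Elliptic Systems]{A Characterization of
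Non-Autonomous Maximal $L^p$-Regularity for Rough Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every open class of elliptic systems in divergence form with coefficients
measurable in space, we determine which regular moduli of continuity in time give
maximal $L^q(L^p)$-regularity, for all $p$ strictly between the critical exponents
of the semigroups. For $p\ge2$ and $\beta\in(\frac12,1)$, the little H\"older
condition of order $\beta$ suffices if and only if the domains of the frozen
operators embed locally uniformly into $H^{2-2\beta,p}$.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the parabolic system
\begin{equation*}\label{nacp}\tag{NACP}
\left\{\begin{aligned}
\dot u(t)-\divv(A(t)\nabla u(t))&=f(t)\\ u(0)&=0
\end{aligned}\right.
\end{equation*}
on a bounded open set $\Omega\subset\R^n$ with Dirichlet boundary conditions.
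Each $A(t)$ is a bounded, measurable and elliptic matrix function with complex
entries. The problem has maximal $L^q(L^p)$-regularity if $\dot u$, and with it
the divergence term, belongs to $L^q(0,T;L^p(\Omega))$ whenever $f$ does. Such
estimates drive the fixed point arguments for quasilinear equations, where large
values of $p$ are needed. We ask how regular the path $t\mapsto A(t)\in L^\infty$
has to be.

For $p=2$ this is Lions' problem, and no regularity in space is required. H\"older
continuity in time of order $\beta>\frac12$ is sufficient \cite{OS10,HO15}, and so
are various conditions on a half derivative \cite{DZ17,AE16,AO19}. Measurability in
time is not \cite{BMV24}. The exponent $\frac12$ fails for abstract forms
\cite{Fac17} and, by a recent result of Niebel \cite{Nie26}, for scalar
differential operators.

Less is known for $p\ne2$. Fackler \cite{Fac15} proved that $\beta>\frac12$ remains
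sufficient for $p\ge2$ and real equations on $C^1$ domains if the coefficients are
uniformly $VMO$ in space. He later replaced the H\"older condition by a fractional
Sobolev condition \cite{Fac18}. Bechtel \cite{Bec22a} treated complex systems with
mixed H\"older regularity in space and time. All these arguments pass through
elliptic $W^{1,p}$-estimates, which are false for measurable coefficients. Are such
estimates needed, and what replaces the exponent $\frac12$ when they fail?

We answer both questions. Let $(p_-(A),p_+(A))$ be the interior of the range of
$p$ for which the semigroup of $L_A=-\divv(A\nabla\,\cdot\,)$ is bounded on $L^p$,
and let $D_p(A)$ be the domain of $L_A$ in $L^p$. Outside the closure of this range
even the autonomous problem fails. Let $\cU$ be any open set of coefficients with
$p_-(A)<p<p_+(A)$. For $p\ge2$ and $\frac12<\beta<1$ we prove in
Theorem~\ref{thm:hoelder} that the following are \emph{equivalent}.
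\begin{enumerate}[label=\normalfont(\roman*)]
\item Every path in $\cU$ with $\|A(t)-A(s)\|_\infty=o(|t-s|^\beta)$ has maximal
$L^q(L^p)$-regularity.
\item $D_p(A)\hookrightarrow H^{2-2\beta,p}$, locally uniformly in $A\in\cU$.
\end{enumerate}
So the time regularity required of the coefficients is dictated by the space
regularity of the stationary solutions. The critical H\"older exponent of $\cU$ is
\[
\beta_c=1-\tfrac12\inf_{A\in\cU}\ \sup\{s<1:D_p(A)\subset H^{s,p}\}.
\]
In particular, the exponent $\frac12$ of \cite{Fac15} persists on $\cU$ exactly when
the domains lie in $H^{s,p}$ for all $s<1$. For the class of all systems and
$2<p<\frac{2n}{n-2}$ one gets $\beta_c=\frac12+\frac n2(\frac12-\frac1p)$.
Behind these statements is Theorem~\ref{thm:main}, which decides the question for
every regular modulus of continuity $\omega$. For $p\ge2$ the criterion is a square
function estimate for the gradients of stationary solutions. For $p\le2$ it is the
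condition $\int_0^1\omega(h)^2h^{-2}\,dh<\infty$, whatever $\cU$ is.

These results rest on a stability theorem for autonomous operators: $p_+$ is lower
and $p_-$ is upper semicontinuous on $L^\infty$ (Theorem~\ref{thm:stability}). Thus
every $A$ with $p_-(A)<p<p_+(A)$ lies in an admissible set $\cU$. This is an
$L^p$-counterpart of Auscher's theorem on the stability of Gaussian bounds
\cite{Aus96}. We have not found it in the literature.

The plan is as follows. Section~\ref{sec:background} collects notation and local
estimates, and Section~\ref{sec:stability} contains the stability theorem. In
Section~\ref{sec:sufficient} we solve the Acquistapace--Terreni equation in the
borderline case, where its kernel is no longer integrable. In
Section~\ref{sec:necessary} we recover the square function estimate from maximal
regularity by means of random oscillating perturbations. The characterizations and
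examples are in Section~\ref{sec:main}.

\section{Mathematical Background}\label{sec:background}

\subsection{Elliptic systems in divergence form}

Fix $n\ge2$, $m\ge1$, $T\in(0,\infty)$ and a non-empty bounded open set
$\Omega\subset\R^n$ such that, for some $c>0$,
\begin{equation}\label{eq:thick}
|B(x,r)\setminus\Omega|\ge cr^n\qquad\text{for all }x\in\partial\Omega,\ 0<r\le1.
\end{equation}
Lipschitz domains have this property. It is used only from
Section~\ref{sec:necessary} on. Functions on $\Omega$ are extended by zero,
$\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and $L^q(L^p)$ stands for
$L^q(0,T;L^p(\Omega;\C^m))$.

Let $\cE$ be the set of $A\in L^\infty(\Omega;\C^{mn\times mn})$ with
$\Re A(x)\xi\cdot\bar\xi\ge\alpha|\xi|^2$ almost everywhere for some $\alpha>0$.
It is open in $L^\infty$. We call $\alpha$ and $\|A\|_\infty$ the ellipticity
constants. Put $V=W^{1,2}_0(\Omega;\C^m)$ and
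$L_A=-\divv(A\nabla\,\cdot\,)\colon V\to V'$. The same symbol denotes the part of
$L_A$ in $L^2$. For $p\ge2$ let $D_p(A)=\{u\in V:L_Au\in L^p\}$.

Following \cite{Aus07}, $p_-(A)$ and $p_+(A)$ are the infimum and the supremum of
the $p\in(1,\infty)$ with $\sup_{t>0}\|e^{-tL_A}\|_{p\to p}<\infty$. By duality
$p_-(A)=p_+(A^*)'$. One has $p_+(A)\ge\frac{2n}{n-2}$, read as $\infty$ for $n=2$
\cite[Section~3]{Bec22b}. We set
\[
\cE_p=\{A\in\cE:p_-(A)<p<p_+(A)\}.
\]

A \emph{path} is a continuous map $A\colon[0,T]\to\cE$. We write $L_t=L_{A(t)}$ and
\[
\omega_A(h)=\sup_{|t-s|\le h}\|A(t)-A(s)\|_\infty .
\]
By Lions' theorem, \eqref{nacp} has a unique solution
$u\in L^2(0,T;V)\cap H^1(0,T;V')$ for each $f\in L^2(0,T;V')$.

\begin{definition}\label{def:mr}
Let $p,q\in(1,\infty)$. A path has \emph{maximal $L^q(L^p)$-regularity} if there is
$C$ such that $\|\dot u\|_{L^q(L^p)}\le C\|f\|_{L^q(L^p)}$ for all
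$f\in C_c^\infty((0,T);L^2\cap L^p)$.
\end{definition}

For general right hand sides and initial values see Remark~\ref{rem:initial}.

\begin{definition}
A non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ is a \emph{regular
modulus} if there are $0<b_0\le b_1<1$ with
$\lambda^{b_1}\omega(h)\lesssim\omega(\lambda h)\lesssim\lambda^{b_0}\omega(h)$
for all $h>0$ and $0<\lambda\le1$. For any non-decreasing $\omega\ge0$ we put
$r_j=2^{-j}$, $w_j=2^j\omega(4^{-j})$ and
\[
\cG_{\omega,k}F(x)=\Bigl(\sum_{j\ge k}w_j^2\fint_{B(x,r_j)}|F|^2\Bigr)^{1/2},
\qquad \cG_\omega=\cG_{\omega,0}.
\]
\end{definition}

Note that $\sum_jw_j^2<\infty$ is equivalent to the \emph{square Dini condition}
$\int_0^1\omega(h)^2h^{-2}\,dh<\infty$.

\subsection{Vector-valued harmonic analysis}

Let $M$ and $\cM$ be the Hardy--Littlewood maximal operators in space and in time.
For $p,q\in(1,\infty)$, $M$ is bounded on $L^p(\R^n;\ell^2)$ by the Fefferman--Stein
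inequality. Its extension to UMD lattices \cite{Bou84,RdF86} gives
\begin{equation}\label{eq:lattice}
\Bigl\|\Bigl(\sum_j(\cM a_j)^2\Bigr)^{1/2}\Bigr\|_{L^q(\R;L^p(\R^n))}
\lesssim\Bigl\|\Bigl(\sum_j|a_j|^2\Bigr)^{1/2}\Bigr\|_{L^q(\R;L^p(\R^n))}.
\end{equation}
If the $\epsilon_j$ are independent and uniformly distributed on the unit circle,
then by the Khintchine--Kahane inequalities
\begin{equation}\label{eq:khintchine}
\Bigl(\mathbb E\Bigl\|\sum_j\epsilon_jf_j\Bigr\|_p^q\Bigr)^{1/q}
\simeq\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_p .
\end{equation}

\subsection{Local averages}

Gradients need not lie in $L^p$, so we measure their local $L^2$-averages. Put
\[
k_r(x)=r^{-n}(1+|x|/r)^{-n-1},\qquad [F]_r=(k_r*|F|^2)^{1/2}.
\]
Clearly $[F]_r(x)\simeq[F]_{r'}(x')$ if $r\simeq r'$ and $|x-x'|\lesssim r$.

\begin{lemma}\label{lem:averages}
Let $2\le p<\infty$, let $\rho_j>0$ be arbitrary, and let $0<r\le\rho$. Then
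\begin{gather}
\Bigl\|\Bigl(\sum_j[F_j]_{\rho_j}^2\Bigr)^{1/2}\Bigr\|_p
\simeq\Bigl\|\Bigl(\sum_j\fint_{B(\cdot,\rho_j)}|F_j|^2\Bigr)^{1/2}\Bigr\|_p
\lesssim\Bigl\|\Bigl(\sum_j|F_j|^2\Bigr)^{1/2}\Bigr\|_p,\label{eq:av1}\\
\|[F]_\rho\|_p\lesssim\|[F]_r\|_p,\label{eq:av2}\\
\Bigl(\fint_{B(x,\rho)}[F]_r^p\Bigr)^{1/p}
\lesssim\Bigl(\fint_{B(x,2\rho)}|F|^p\Bigr)^{1/p}+[F]_\rho(x).\label{eq:av3}
\end{gather}
\end{lemma}

\begin{proof}
Testing against $L^{(p/2)'}$ and using $k_r*w\lesssim Mw$ gives
$\|\sum k_{\rho_j}*a_j\|_{p/2}\lesssim\|\sum a_j\|_{p/2}$ for $a_j\ge0$. The
normalized indicator $\chi_r$ of $B(0,r)$ satisfies
$\chi_r\lesssim k_r\lesssim k_r*\chi_r$, and \eqref{eq:av1} follows.
Estimate \eqref{eq:av2} comes from $k_\rho\lesssim k_\rho*k_r$. For \eqref{eq:av3}
apply Young's inequality to $F\one_{B(x,2\rho)}$, and observe that
$k_r(y-z)\lesssim k_\rho(x-z)$ for $y\in B(x,\rho)$ and $z\notin B(x,2\rho)$.
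\end{proof}

\subsection{Off-diagonal estimates}

Let $L=L_A$. For $z$ in a small sector around $(0,\infty)$ let $T_z$ be one of
$e^{-zL}$, $zLe^{-zL}$, $|z|^{1/2}\nabla e^{-zL}$ and $|z|^{1/2}e^{-zL}\divv$. The
Gaffney estimates \cite{Aus07}, \cite[Section~3]{Bec22b} state that
$\|\one_ET_z\one_F\|_{2\to2}\le Ce^{-c\,d(E,F)^2/|z|}$, where the sector and the
constants depend only on ellipticity. Summing over a grid of cubes gives
\begin{equation}\label{eq:gaffney}
[T_zf]_r\lesssim[f]_r\qquad\text{for }r^2\ge|z|.
\end{equation}
If $v\in V$ and $Lv=g+\divv F$ with $g,F\in L^2$, we may test with $k_r(x-\cdot)v$.
Since $|\nabla k_r|\lesssim k_r/r$, this yields Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
[\nabla v]_r\lesssim r^{-1}[v]_r+r[g]_r+[F]_r .
\end{equation}
For $a>2$ we consider the property
\begin{equation*}\label{eq:H}\tag{H$_a$}
\Bigl(\fint_{B(x,\rho)}|e^{-\rho^2L}f|^a\Bigr)^{1/a}\le C[f]_\rho(x)
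\qquad(f\in L^2,\ x\in\R^n,\ \rho>0).
\end{equation*}
The next lemma is a version of an extrapolation argument from \cite{Aus07}.

\begin{lemma}\label{lem:extra}
Let $2<a<a_0<\infty$ and $\sup_{t>0}\|(1+tL)^{-1}\|_{a_0\to a_0}\le K$. Then
\eqref{eq:H} holds, with $C$ depending on $A$ only through $K$ and ellipticity.
In particular, \eqref{eq:H} holds for all $a\in(2,p_+(A))$.
\end{lemma}

\begin{proof}
Let $J=(1+\rho^2L)^{-1}$ and fix $\kappa\in(2,a_0)$ close to $2$. By the
Gagliardo--Nirenberg inequality, $\|J\|_{2\to\kappa}\lesssim\rho^{n/\kappa-n/2}$.
Interpolation with the hypothesis gives
$\|J\|_{b\to\tilde b}\lesssim\rho^{n/\tilde b-n/b}$ for $2\le b<a_0$, where
$1/\tilde b-1/a_0=c\,(1/b-1/a_0)$ with a fixed $c\in(0,1)$. Hence
$\|J^N\|_{2\to b}\lesssim\rho^{n/b-n/2}$ for some $N$ and some $b>a$. The operator
$e^{-\rho^2L}=J^N(1+\rho^2L)^Ne^{-\rho^2L}$ obeys the same bound. H\"older's
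inequality between this bound and the Gaffney estimate gives
\[
\|\one_Ee^{-\rho^2L}\one_F\|_{2\to a}\lesssim\rho^{n/a-n/2}e^{-c'd(E,F)^2/\rho^2}.
\]
Now sum over cubes $F$ of side $\rho$. The last assertion follows because the
resolvent is the Laplace transform of the semigroup.
\end{proof}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:H}. Let $2\le p<a$ and define $\sigma\in(0,1]$ by
$\frac1p=\frac\sigma2+\frac{1-\sigma}a$. Then for all $r,\rho,\rho_j>0$
\begin{gather}
\|e^{-\rho^2L}f\|_p\lesssim\|[f]_\rho\|_p\lesssim\|f\|_p,\qquad
\|e^{-\rho^2L}\divv F\|_p\lesssim\rho^{-1}\|[F]_\rho\|_p,\label{eq:loc1}\\
\|[\nabla e^{-\rho^2L}f]_r\|_p
\lesssim\rho^{-1}\max\{1,\rho/r\}^{1-\sigma}\|[f]_\rho\|_p,\label{eq:loc2}\\
\Bigl\|\Bigl(\sum_j|e^{-\rho_j^2L}f_j|^2\Bigr)^{1/2}\Bigr\|_p
\lesssim\Bigl\|\Bigl(\sum_j[f_j]_{\rho_j}^2\Bigr)^{1/2}\Bigr\|_p.\label{eq:loc3}
\end{gather}
\end{lemma}

\begin{proof}
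The first part of \eqref{eq:loc1} follows by integrating \eqref{eq:H} in $x$. For
the second, split the semigroup into two halves and use \eqref{eq:gaffney}.

By \eqref{eq:av2} it suffices to prove \eqref{eq:loc2} for $r\le\rho$. Let
$v=e^{-\rho^2L}f$. By \eqref{eq:H} and \eqref{eq:gaffney}, the $L^a$-averages of $v$
and $\rho^2Lv$ over $B(x,2\rho)$ are controlled by $[f]_\rho(x)$. Hence
\eqref{eq:cacc} and \eqref{eq:av3} give the first of the estimates
\[
\Bigl(\fint_{B(x,\rho)}[\nabla v]_r^a\Bigr)^{1/a}\lesssim r^{-1}[f]_\rho(x),\qquad
\Bigl(\fint_{B(x,\rho)}[\nabla v]_r^2\Bigr)^{1/2}\lesssim\rho^{-1}[f]_\rho(x).
\]
The second follows from \eqref{eq:av3} and \eqref{eq:gaffney}. By H\"older's
inequality the $L^p$-average is at most $Cr^{\sigma-1}\rho^{-\sigma}[f]_\rho(x)$.
Integrate its $p$-th power in $x$.

Finally, let $w\ge0$ and $b=(a/2)'$. Then
\[
\int|e^{-\rho^2L}f|^2w=\int\fint_{B(x,\rho)}|e^{-\rho^2L}f|^2w\,dx
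\lesssim\int[f]_\rho^2\,(Mw^b)^{1/b}.
\]
Since $b<(p/2)'$, duality with $L^{(p/2)'}$ proves \eqref{eq:loc3}.
\end{proof}

\section{Stability of the Critical Exponents}\label{sec:stability}

A Neumann series for $L_A$ around $L_{A_0}$ requires a space of gradients on which
both $L^\infty$ and $\nabla(\lambda+L_{A_0})^{-1}\divv$ act. In \cite{Aus96} this
role is played by Morrey spaces. We use local averages in $L^p$ that may blow up at
a prescribed rate. Up to and including the next theorem, the proofs work on every
open set, for instance on $\R^n$.

\begin{theorem}\label{thm:stability}
Let $A_0\in\cE$ and $2<p<p_+(A_0)$. Then there are $\delta,K>0$ such that
\[
\sup_{t>0}\|(1+tL_A)^{-1}\|_{p\to p}\le K\qquad\text{if }\|A-A_0\|_\infty<\delta.
\]
Consequently, $p_+$ is lower semicontinuous, $p_-$ is upper semicontinuous, and
$\cE_p$ is open for every $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
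Let $L=L_{A_0}$, choose $a\in(p,p_+(A_0))$, and let $\sigma\in(0,1)$ be as in
Lemma~\ref{lem:local}. Fix $R>0$; all constants are independent of $R$. Put
\[
\nu(r)=\max\{1,R/r\}^{1-\sigma/2},\qquad
\|F\|_X=\sup_{r>0}\nu(r)^{-1}\|[F]_r\|_p\qquad(F\in L^2).
\]
By \eqref{eq:av2} we may restrict the supremum to $r\le R$ at the cost of a constant.
For
\[
J=(R^{-2}+L)^{-1}=\int_0^\infty2\rho\,e^{-\rho^2/R^2}e^{-\rho^2L}\,d\rho
\]
we claim that
\begin{equation}\label{eq:three}
\|\nabla Jf\|_X\lesssim R\|f\|_p,\quad
\|J\divv F\|_p\lesssim R\|F\|_X,\quad
\|\nabla J\divv F\|_X\lesssim\|F\|_X .
\end{equation}
The first estimate follows from \eqref{eq:loc2}, because for $r\le R$
\[
\int_0^\infty e^{-\rho^2/R^2}\max\{1,\rho/r\}^{1-\sigma}\,d\rho\lesssim R\,\nu(r).
\]
The second follows from \eqref{eq:loc1} and
$\int_0^\infty e^{-\rho^2/R^2}\nu(\rho)\,d\rho\lesssim R$.

For the third let $r\le R$. Write $J\divv F=v_0+v_1$, splitting the integral at
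$\rho=r$. By \eqref{eq:loc2} and \eqref{eq:gaffney},
\[
\|[\nabla v_1]_r\|_p\lesssim\|F\|_X\int_r^\infty e^{-\rho^2/R^2}
\Bigl(\frac\rho r\Bigr)^{1-\sigma}\nu(\rho)\,\frac{d\rho}\rho
\lesssim\nu(r)\|F\|_X .
\]
Indeed, on $(r,R)$ the integrand is at most $\nu(r)(r/\rho)^{\sigma/2}\rho^{-1}$,
and the rest contributes $O((R/r)^{1-\sigma})$. The function $v_0\in V$ solves
\[
Lv_0=\divv F-e^{-r^2/R^2}e^{-r^2L}\divv F-R^{-2}v_0 .
\]
By \eqref{eq:gaffney} we have $[v_0]_r\lesssim r[F]_r$ and
$[e^{-r^2L}\divv F]_r\lesssim r^{-1}[F]_r$. So \eqref{eq:cacc} gives
$[\nabla v_0]_r\lesssim[F]_r$, and \eqref{eq:three} is proved.

Now let $B=A-A_0$, $f\in L^2\cap L^p$ and $u=(R^{-2}+L_A)^{-1}f$. Then
$u=Jf+J\divv(B\nabla u)$. If $\|B\|_\infty$ is small, then
\[
\nabla u=\sum_{k\ge0}(\nabla J\divv B)^k\nabla Jf\qquad\text{in }L^2 .
\]
Multiplication by $B$ has norm at most $\|B\|_\infty$ for $\|\cdot\|_X$. Hence, if
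$\|B\|_\infty$ is small enough, \eqref{eq:three} and Fatou's lemma give
$\|\nabla u\|_X\lesssim R\|f\|_p$, and then $\|u\|_p\lesssim R^2\|f\|_p$. This is
the resolvent bound. By Lemma~\ref{lem:extra} and \eqref{eq:loc1} it implies
$p_+(A)\ge p$. The statement on $p_-$ follows by duality.
\end{proof}

We use the following result \cite[Theorem~1.3]{Ege18}, \cite[Section~3]{Bec22b},
which is based on \cite{BK03}. If $p$ lies strictly between $2$ and some
$a\in(p_-(A),p_+(A))$, then $L_A$ has a bounded $H^\infty$-calculus on $L^p$ on every
sector larger than that of its form. The bound depends on $A$ only through
ellipticity and $\sup_t\|e^{-tL_A}\|_{a\to a}$. For $p=2$ only ellipticity enters.
Put
\[
(S_Af)(t)=L_A\int_0^te^{-(t-s)L_A}f(s)\,ds,\qquad\psi(z)=ze^{-z/16}.
\]

\begin{proposition}\label{prop:uniform}
Let $p,q\in(1,\infty)$. Each compact subset of $\cE_p$ has a neighborhood on which
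the following holds for $L=L_A$ with uniform constants.
\begin{enumerate}
\item The operators $L^{-1}$, $\lambda(\lambda+L)^{-1}$ for $\Re\lambda\ge0$, and
$(\tau L)^ke^{-\tau L}$ for $\tau>0$ and $k=0,1,2$ are bounded on $L^p$, and $S_A$
is bounded on $L^q(L^p)$. They depend holomorphically and Lipschitz continuously
on $A$.
\item For $h\in L^{p'}$ and finitely many $f_j\in L^p$ one has
\begin{equation}\label{eq:square}
\begin{aligned}
\Bigl\|\Bigl(\sum_j|\psi(r_j^2L^*)h|^2\Bigr)^{1/2}\Bigr\|_{p'}&\lesssim\|h\|_{p'},\\
\Bigl\|\sum_j\psi(r_j^2L)f_j\Bigr\|_p
&\lesssim\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_p .
\end{aligned}
\end{equation}
\item If $p\ge2$, then \eqref{eq:H} holds for some $a>p$. With $\sigma$ as in
Lemma~\ref{lem:local} and $0<r\le1$,
\begin{equation}\label{eq:inverse}
\|[\nabla L^{-1}g]_r\|_p\lesssim r^{\sigma-1}\|g\|_p,\qquad
\|L^{-1}\divv F\|_p\lesssim\int_0^1\|[F]_\rho\|_p\,d\rho .
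\end{equation}
Any $a>p$ below the minimum of $p_+$ on the compact set is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\ge2$. Property \eqref{eq:H} follows from Theorem~\ref{thm:stability},
Lemma~\ref{lem:extra} and compactness. Write
$L^{-1}=\int_0^12\rho\,e^{-\rho^2L}\,d\rho+e^{-L}L^{-1}$ and apply \eqref{eq:loc1}
and \eqref{eq:loc2}. For the last term use the $L^2$-bounds of $L^{-1}$ and
$L^{-1}\divv$, together with $\|F\|_2\simeq\|[F]_1\|_p$, which holds because
$\Omega$ is bounded. This gives \eqref{eq:inverse} and the $L^p$-bound of $L^{-1}$.

By the quoted result and duality, for every $p$ the operator $L$ has a uniformly
bounded $H^\infty$-calculus on $L^p$ of some angle less than $\frac\pi2$. The
remaining bounds in (a) follow, the one for $S_A$ by the Dore--Venni theorem
\cite{DV87}. Tested against a dense set of smooth data, all these operators are
holomorphic in $A$ by the $L^2$-theory. Being uniformly bounded, they are
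holomorphic in norm. By Cauchy's estimate they are Lipschitz on a smaller
neighborhood. Finally, the sums $\sum_j\epsilon_j\psi(r_j^2z)$ are uniformly bounded
on the sector. So \eqref{eq:khintchine} gives the first estimate in
\eqref{eq:square}, and the second is its dual.
\end{proof}

\section{Maximal Regularity via Acquistapace--Terreni and Square Functions}
\label{sec:sufficient}

We start from the representation formula of Acquistapace and Terreni \cite{AT87},
as do \cite{HO15,Fac15}. Its kernel is usually estimated in operator norm. Here the
dyadic pieces of the kernel are summed in $\ell^2$ instead. For $p=q=2$, quadratic
estimates were used for this purpose in \cite{AO19}.

\begin{proposition}\label{prop:sufficient}
Let $p\in(1,\infty)$ and let $A$ be a H\"older continuous path in $\cE_p$. With
$w_j=2^j\omega_A(4^{-j})$ put
\[
\gamma_k=\begin{cases}
\displaystyle\sup_{t\in[0,T]}\ \sup_{\|g\|_p\le1}
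\|\cG_{\omega_A,k}\nabla L_t^{-1}g\|_p&\text{if }p\ge2,\\[2ex]
\bigl(\sum_{j\ge k}w_j^2\bigr)^{1/2}&\text{if }p<2.
\end{cases}
\]
If $\gamma_k\to0$, then $A$ has maximal $L^q(L^p)$-regularity for all
$q\in(1,\infty)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:uniform} applies to the range of the path. Let $f$ be as in
Definition~\ref{def:mr}, and let $u$ be the solution of \eqref{nacp}. Functions of
time are extended by zero.

\emph{Step 1: The integral equation.} Fix $t$ and apply Duhamel's formula in $V'$ to
$\dot u(s)+L_tu(s)=f(s)+(L_t-L_s)u(s)$. We get
\begin{equation}\label{eq:volterra}
u(t)=L_t^{-1}(Sf)(t)+(Ku)(t),
\end{equation}
where $(Sf)(t)=(S_{A(t)}f)(t)$ and
\[
(Ku)(t)=\int_0^te^{-(t-s)L_t}(L_t-L_s)u(s)\,ds .
\]
The kernel of $K$ has norm $O(\omega_A(t-s)/(t-s))$ on $V$, which is integrable.
Hence \eqref{eq:volterra} has at most one solution in $L^1(0,T;V)$. In terms of
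$g(t)=L_tu(t)$ it reads $g=Sf+Qg$, where $Q$ has the kernel
\[
L_te^{-(t-s)L_t}(L_t-L_s)L_s^{-1}=L_t^2e^{-(t-s)L_t}L_s^{-1}-L_te^{-(t-s)L_t}.
\]
For $\mu>0$ let $Q^\mu$ be the operator whose kernel has the extra factor
$e^{-\mu(t-s)}$. Let $Q_j^\mu$ be its part with $t-s\in I_j=(r_j^2/4,r_j^2]$.

\emph{Step 2: $S$ is bounded on $L^q(L^p)$.} This is usually obtained from
pseudodifferential operators \cite{PS06}, but here a direct argument is available.
Divide $[0,T]$ into $2^k$ equal intervals $I$ with left endpoints $t_I$, and put
$S^{(k)}f=\sum_I\one_IS_{A(t_I)}f$. The formula
$(S_Af)(t)=f(t)-\int_0^te^{-(t-s)L_A}\dot f(s)\,ds$ shows that $S^{(k)}f\to Sf$.
If $I$ has generation $k$ and parent $\hat I$, then on $I$
\[
S^{(k)}f-S^{(k-1)}f=(S_{A(t_I)}-S_{A(t_{\hat I})})f .
\]
Split $f=\one_{3I}f+\one_{(3I)^c}f$. By Proposition~\ref{prop:uniform}(a) and bounded
overlap, the first parts contribute $O(\omega_A(2^{-k}T))$ to the operator norm. On
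the second parts the kernel is $O(\omega_A(2^{-k}T)/(t-s))$ and $t-s\ge2^{-k}T$.
Young's inequality gives
$\|S^{(k)}-S^{(k-1)}\|\lesssim k\,\omega_A(2^{-k}T)$, which is summable.

In the next two steps we show that, uniformly in $l\ge k$ and $\mu$,
\begin{equation}\label{eq:tail}
\Bigl\|\sum_{j=k}^lQ^\mu_jg\Bigr\|_{L^q(L^p)}\lesssim\gamma_k\|g\|_{L^q(L^p)}
\qquad(g\in L^q(L^2\cap L^p)).
\end{equation}

\emph{Step 3: Proof of \eqref{eq:tail} for $p\ge2$.} Put $v(s)=L_s^{-1}g(s)$. Then
\[
(Q_j^\mu g)(t)=\psi(r_j^2L_t)\,e^{-r_j^2L_t/16}f_j(t),
\]
where
\[
f_j(t)=r_j^{-2}\int_{I_j}e^{-\mu\tau}e^{-(\tau-r_j^2/8)L_t}
\divv\bigl((A(t-\tau)-A(t))\nabla v(t-\tau)\bigr)\,d\tau .
\]
Since $\tau-r_j^2/8\simeq r_j^2$, estimate \eqref{eq:gaffney} gives, pointwise in
$(t,x)$,
\[
[f_j(t)]_{r_j}\lesssim r_j^{-3}\omega_A(r_j^2)\int_{I_j}[\nabla v(t-\tau)]_{r_j}\,d\tau
\lesssim w_j\,\cM\bigl([\nabla v]_{r_j}\bigr)(t).
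\]
For fixed $t$ we apply \eqref{eq:square} and \eqref{eq:loc3}. Then we use
\eqref{eq:lattice} and \eqref{eq:av1}. This yields
\[
\Bigl\|\sum_{j=k}^lQ^\mu_jg\Bigr\|_{L^q(L^p)}
\lesssim\Bigl\|\Bigl(\sum_{j=k}^l[f_j]_{r_j}^2\Bigr)^{1/2}\Bigr\|_{L^q(L^p(\R^n))}
\lesssim\|\cG_{\omega_A,k}\nabla v\|_{L^q(L^p(\R^n))},
\]
and the right hand side is at most $\gamma_k\|g\|_{L^q(L^p)}$.

\emph{Step 4: Proof of \eqref{eq:tail} for $p<2$.} We argue by duality. Let $h$ have
norm one in $L^{q'}(L^{p'})$ and put $h_j(t)=\psi(r_j^2L_t^*)h(t)$. Then
$((Q_j^\mu)^*h)(s)=-(L_s^*)^{-1}\divv\Phi_j(s)$ with
\[
\Phi_j(s)=r_j^{-2}\int_{I_j}e^{-\mu\tau}(A(s+\tau)-A(s))^*\,
\nabla e^{-(\tau-r_j^2/16)L_{s+\tau}^*}h_j(s+\tau)\,d\tau .
\]
Let $0<\rho\le1$. If $r_j\le\rho$, then \eqref{eq:gaffney} gives
$[\Phi_j]_\rho\lesssim w_j\cM([h_j]_\rho)$. By the Cauchy--Schwarz inequality,
\eqref{eq:lattice}, \eqref{eq:av1} and \eqref{eq:square}, the sum of these terms
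over $k\le j\le l$ has norm $O(\gamma_k)$ in $L^{q'}(L^{p'}(\R^n))$. If $r_j>\rho$,
we apply \eqref{eq:loc2} to the adjoints with exponent $p'$, so that
$\sigma\in(0,1)$. It bounds the norm of $[\Phi_j]_\rho$ by
$Cw_j(r_j/\rho)^{1-\sigma}$, and $w_j\le\gamma_k$. Altogether
\[
\Bigl\|\Bigl[\sum_{j=k}^l\Phi_j\Bigr]_\rho\Bigr\|_{L^{q'}(L^{p'}(\R^n))}
\lesssim\gamma_k\,\rho^{\sigma-1}.
\]
This is integrable over $\rho\in(0,1)$, so \eqref{eq:inverse} proves \eqref{eq:tail}.

\emph{Step 5: Conclusion.} By \eqref{eq:tail} the series $\sum_jQ_j^\mu$ converges in
operator norm. Fix $k$ such that its tail from $k$ on has norm at most $\frac14$.
For $t-s>r_k^2$ the kernel of $Q$ is bounded on $L^p$ by
Proposition~\ref{prop:uniform}(a). So the remaining part of $Q^\mu$ has norm
$O(1/\mu)$, and $\|Q^\mu\|\le\frac12$ for large $\mu$. Conjugating with $e^{\mu t}$,
we see that $\Id-Q$ is invertible on $L^q(L^p)$.

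Let $p\ge2$ and $g=(\Id-Q)^{-1}Sf$. Then $t\mapsto L_t^{-1}g(t)$ lies in
$L^1(0,T;V)$ and solves \eqref{eq:volterra}, so it equals $u$. Hence $\dot u=f-g$
satisfies the desired estimate. Let $p<2$. Since
$\|\cG_{\omega_A,k}F\|_2=\gamma_k\|F\|_2$, the case of exponent $2$ applies and
shows that $g=L_{(\cdot)}u\in L^q(L^2)$ and $g=Sf+Qg$. The estimate follows from the
invertibility of $\Id-Q$ on $L^q(L^p)$.
\end{proof}

\begin{remark}\label{rem:initial}
For $p\ge2$, Definition~\ref{def:mr} is equivalent to the usual one: for every
$f\in L^q(L^p)$ there is a solution $u\in W^{1,q}(0,T;L^p)$ with
$u(t)\in D_p(A(t))$ almost everywhere. Such a solution is unique because
$\frac d{dt}\|u\|_2^2\le0$ when $f=0$. One implication then follows by density, the
other by the closed graph theorem. Under the hypotheses of
Proposition~\ref{prop:sufficient} one can also prescribe
$u(0)=u_0\in(L^p,D_p(A(0)))_{1-1/q,q}$. As in \cite{DZ17,Fac18}, extend the path by
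$A(0)$ to $[-1,T]$ and choose $f$ on $[-1,0]$ such that the solution there is
$(1+t)e^{tL_0}u_0$.
\end{remark}

\section{Necessity of the Square Function Estimate}\label{sec:necessary}

We now perturb a given coefficient $A$ by scalar multiples of itself that oscillate
in time. Lacunary oscillations also underlie the counterexample in \cite{Nie26},
where they are placed on shrinking time intervals. There $A$ is constant and the
response is explicit. For rough $A$ we need a lower bound for the response.

For a dyadic cube $P$ of side $r\le1$ that meets $\Omega$, fix $\phi_P$ with
$\one_P\le\phi_P\le\one_{2P}$ and $|\nabla\phi_P|\lesssim r^{-1}$. Given $A\in\cE$ and
$u\in D_2(A)$, put $L=L_A$, $g=Lu$ and
\begin{gather*}
W_P=(ir^{-2}+L)^{-1}\divv(\phi_PA\nabla u),\\
e_P=\Bigl(\fint_P|\nabla u|^2\Bigr)^{1/2},\qquad
E_P=\Bigl(\fint_{5P}|\nabla u|^2+r^2|g|^2\Bigr)^{1/2}.
\end{gather*}

\begin{lemma}\label{lem:response}
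For every $\varepsilon>0$ there are $C,N\ge1$, depending on $A$ only through
ellipticity, such that
\[
e_P\le\varepsilon E_P+Cr^{-1}\fint_{NP}|W_P| .
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$ and drop the index $P$. The function
\[
z=\divv(\phi A\nabla u)=\nabla\phi\cdot A\nabla u-\phi g
\]
is supported in $2P$ and satisfies $\|z\|_2\lesssim E$. Hence
$\|W\|_2+\|LW\|_2\lesssim E$ and
$\|\nabla W\|_2^2\lesssim\|LW\|_2\|W\|_2\lesssim E\|W\|_2$.

Let $\eta$ be a Lipschitz cut-off with $\one_{2P}\le\eta\le\one_{3P}$. Let $c$ be the
mean of $u$ on $3P$ if $\overline{3P}\subset\Omega$, and $c=0$ otherwise. In the
second case $u$ vanishes on a fixed proportion of $5P$ by \eqref{eq:thick}. In both
cases $\zeta=\eta(u-c)$ belongs to $V$, and $\|\zeta\|_{W^{1,2}}\lesssim E$ by
Poincar\'e's inequality. Since $\nabla\zeta=\nabla u$ on $2P$,
\[
\alpha e^2\le\Bigl|\int\phi A\nabla u\cdot\overline{\nabla\zeta}\Bigr|
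=|\langle(i+L)W,\zeta\rangle|
\lesssim E\,(\|W\|_2+\|\nabla W\|_2)\lesssim E^{3/2}\|W\|_2^{1/2}.
\]
Thus $e\le\frac\varepsilon2E+C_\varepsilon\|W\|_2$.

Write $(i+L)^{-1}$ as a Laplace integral of the semigroup along a ray below the real
axis. The Gaffney estimates then give
$\|W\|_{L^2(\R^n\setminus NP)}\lesssim e^{-c'N}E$. Moreover, by Rellich's theorem,
for each $\varepsilon'>0$
\[
\|W\|_{L^2(NP)}\le\varepsilon'\|\nabla W\|_2+C_{\varepsilon',N}\|W\|_{L^1(NP)} .
\]
Choose $N$ large and $\varepsilon'$ small, and use $\|\nabla W\|_2\lesssim E$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $p,q\in(1,\infty)$ and $\bar p=\max\{p,2\}$. Let $\omega$ be a regular modulus
and $\cU\subset\cE_p$ open. Suppose that every path in $\cU$ with $\omega_A=o(\omega)$
at zero has maximal $L^q(L^p)$-regularity. Then for each $A_0\in\cU$ there is $C$
such that, for all $A$ near $A_0$,
\[
\|\cG_\omega\nabla u\|_p\le C\|L_Au\|_{\bar p}\qquad(u\in D_{\bar p}(A)).
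\]
\end{proposition}

\begin{proof}
For an $L^\infty$-valued function $B$ on an interval write
\[
\|B\|_\omega=\sup_t\|B(t)\|_\infty+\sup_{s\ne t}\frac{\|B(t)-B(s)\|_\infty}{\omega(|t-s|)}.
\]

\emph{Step 1: A uniform constant.} We claim that there are $\ell,\delta,C>0$ such
that $A_0+B$ has maximal regularity on $[0,\ell]$ with constant $C$ whenever $B$ is
Lipschitz, $B(0)=B(\ell)=0$ and $\|B\|_\omega\le\delta$. If not, choose for each
$k\ge1$ a function $B_k$ violating this for $\ell=2^{-k}T$, $\delta=2^{-k}\delta_0$
and $C=k$. Here $\delta_0$ is so small that the closed $\delta_0$-ball about $A_0$
lies in $\cU$. Translate the $B_k$ to consecutive intervals in $[0,T]$ and extend
them by zero. Their sum converges in $\|\cdot\|_\omega$, and its partial sums are
Lipschitz. So $A_0+\sum_kB_k$ is a path in $\cU$ with modulus $o(\omega)$. Testing
with right hand sides supported in the $k$-th interval shows that its maximal
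regularity constant is at least $k$ for every $k$, a contradiction.

Let $\chi$ be Lipschitz, equal to $1$ on $I=[\ell/3,2\ell/3]$ and equal to $0$ at $0$
and $\ell$. Applying the claim to $\chi(A-A_0+B)$ gives $\delta'>0$ with the
following property. If $\|A-A_0\|_\infty\le\delta'$ and $B$ is Lipschitz with
$\|B\|_\omega\le\delta'$, then $A+B$ has maximal regularity on $I$ with constant $C$.
We decrease $\delta'$ so that Proposition~\ref{prop:uniform} applies on the
$2\delta'$-ball about $A_0$. Fix such an $A$, and let $L=L_A$, $u\in D_{\bar p}(A)$
and $g=Lu$. From now on the time interval is $I$, with zero initial values at its
left endpoint.

\emph{Step 2: Linearization.} Fix $0\ne\theta\in C_c^\infty(\operatorname{int}I)$
and put $f=\dot\theta u+\theta g$. For Lipschitz $B$ and complex $z$ with
$|z|\|B\|_\omega\le\delta'$, let $u_z$ be the solution for the path $A+zB$ and the
right hand side $f$. It is holomorphic in $z$ with values in
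$L^2(I;V)\cap H^1(I;V')$, and it equals $\theta u$ for $z=0$. The derivative
$v=\partial_zu_z|_{z=0}$ solves
\[
\dot v+Lv=\theta\divv(B\nabla u).
\]
Step~1, Cauchy's estimate and $\|u\|_p\lesssim\|g\|_p$ give
\begin{equation}\label{eq:cauchy}
\|\dot v\|_{L^q(I;L^p)}\lesssim\|B\|_\omega\|g\|_p .
\end{equation}

\emph{Step 3: Random oscillations.} Let $\mathcal D_j$ be the finite set of dyadic
cubes of side $r_j$ that meet $\Omega$. Write $\omega_j=\omega(4^{-j})$. For
$J\ge0$ and unimodular numbers $\epsilon_P$ take
\[
B(t)=\sum_{j=0}^J\omega_je^{i4^jt}B_j,\qquad
B_j=\sum_{P\in\mathcal D_j}\epsilon_P\phi_PA .
\]
We have $\|B_j\|_\infty\lesssim1$. Since $\omega$ is regular, $\sum_j\omega_j<\infty$
and $\sum_j\omega_j\min\{1,4^jh\}\lesssim\omega(h)$. Therefore
$\|B\|_\omega\lesssim1$, uniformly in $J$ and $(\epsilon_P)$.

Put $W_j=\sum_{P\in\mathcal D_j}\epsilon_PW_P$. This is the derivative at $z=0$ of
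$(i4^j+L_{A+zB_j})^{-1}(i4^ju+g)$. Hence $\|W_j\|_p\lesssim\|g\|_p$ by
Proposition~\ref{prop:uniform}(a) and Cauchy's estimate. The function
$Y(t)=\sum_{j\le J}\omega_je^{i4^jt}W_j$ thus satisfies $\|Y(t)\|_p\lesssim\|g\|_p$
and $\dot Y+LY=\divv(B\nabla u)$. It follows that $\theta Y-v$ solves the autonomous
problem with right hand side $\dot\theta Y$. Autonomous maximal regularity and
\eqref{eq:cauchy} now give $\|\theta\dot Y\|_{L^q(I;L^p)}\lesssim\|g\|_p$.

Raise this to the power $q$ and average over independent uniform $\epsilon_P$. The
phases $e^{i4^jt}$ do not change their distribution, so \eqref{eq:khintchine} yields
\begin{equation}\label{eq:response}
\Bigl\|\Bigl(\sum_{j\le J}\sum_{P\in\mathcal D_j}|4^j\omega_jW_P|^2\Bigr)^{1/2}\Bigr\|_p
\lesssim\|g\|_p .
\end{equation}

\emph{Step 4: Absorption.} The quantity
\[
\Sigma_J=\Bigl\|\Bigl(\sum_{j\le J}\sum_{P\in\mathcal D_j}w_j^2e_P^2\one_P\Bigr)^{1/2}\Bigr\|_p
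\]
is finite. If $P'\subset5P$ is dyadic of the same size as $P$, then
$\one_P\lesssim M\one_{P'}$. So by the Fefferman--Stein inequality, the same
expression with $E_P$ in place of $e_P$ is at most $C\Sigma_J+C\|g\|_{\bar p}$. For
the terms with $g$ we used $w_jr_j=\omega_j$ and $\sum_j\omega_j<\infty$. Further,
on $P\in\mathcal D_j$,
\[
w_jr_j^{-1}\fint_{NP}|W_P|\lesssim M(4^j\omega_jW_P).
\]
Lemma~\ref{lem:response}, the Fefferman--Stein inequality and \eqref{eq:response}
therefore give
\[
\Sigma_J\le C\varepsilon\Sigma_J+C_\varepsilon\|g\|_{\bar p},
\]
with $C$ independent of $\varepsilon$. Hence
$\sup_J\Sigma_J\lesssim\|g\|_{\bar p}$. Since $B(x,r_j)\subset3P$ for every dyadic
cube $P\ni x$ of side $r_j$, the same comparison of neighboring cubes shows
$\|\cG_\omega\nabla u\|_p\lesssim\sup_J\Sigma_J$.
\end{proof}

\section{Maximal Regularity for Non-Autonomous Elliptic Systems in Divergence Form}
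\label{sec:main}

\subsection{General moduli of continuity}

The two preceding sections combine into our main result.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$, let $\omega$ be a regular modulus, and let
$\cU\subset\cE_p$ be open and non-empty. Consider the statement
\begin{equation*}\label{eq:MR}\tag{MR$_\omega$}
\text{every path in $\cU$ with $\omega_A=o(\omega)$ has maximal $L^q(L^p)$-regularity.}
\end{equation*}
\begin{enumerate}
\item For $p\ge2$, \eqref{eq:MR} holds if and only if
\[
\|\cG_\omega\nabla u\|_p\le C\|L_Au\|_p\qquad(A\in\cU,\ u\in D_p(A))
\]
with a constant $C$ that is locally bounded on $\cU$.
\item For $p\le2$, \eqref{eq:MR} holds if and only if
$\int_0^1\omega(h)^2h^{-2}\,dh<\infty$. For $p>2$ this condition is still necessary.
\end{enumerate}
In particular, \eqref{eq:MR} does not depend on $q$.
\end{theorem}

\begin{proof}
Necessity in (a) is Proposition~\ref{prop:necessary}. Conversely, a path has compact
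range, so the estimate gives
$\gamma_k\lesssim\sup_{j\ge k}\omega_A(4^{-j})/\omega(4^{-j})\to0$. Thus
Proposition~\ref{prop:sufficient} applies. It also gives sufficiency in (b).
If \eqref{eq:MR} holds for any $p$, then $\cG_\omega\nabla u$ is finite almost
everywhere for some $u\ne0$ by Proposition~\ref{prop:necessary}. At a Lebesgue point
of $|\nabla u|^2$ with $\nabla u\ne0$ this forces $\sum_jw_j^2<\infty$.
\end{proof}

\begin{remark}
If $p\ge2$ and $\|\nabla u\|_p\lesssim\|L_tu\|_p$ uniformly along a path in $\cE_p$,
then \eqref{eq:av1} gives $\gamma_k^2\lesssim\sum_{j\ge k}w_j^2$. So the square Dini
condition on $\omega_A$ suffices. By \cite[Proposition~6.1]{Fac15} this covers real
equations with uniformly $VMO$ coefficients on $C^1$ domains, and it contains
\cite[Theorem~6.6]{Fac15}. For $p=q=2$ the sufficiency of the square Dini condition
is already contained in \cite{AE16}.
\end{remark}

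\subsection{The H\"older scale}

Let $H^{s,p}$ be the Bessel potential space on $\R^n$, and put
$\osc(x,r)^2=\inf_c\fint_{B(x,r)}|u-c|^2$. For $0<s<1$ and $2\le p<\infty$ one has
\cite[Theorem~3.5.1]{Tri92}
\begin{equation}\label{eq:osc}
\|u\|_{H^{s,p}}\simeq\|u\|_p
+\Bigl\|\Bigl(\int_0^1r^{-2s}\osc(\cdot,r)^2\,\frac{dr}r\Bigr)^{1/2}\Bigr\|_p .
\end{equation}

\begin{lemma}\label{lem:sobolev}
Let $2\le p<\infty$, $0<s<1$ and $\omega(h)=h^{1-s/2}$. Then, locally uniformly in
$A\in\cE_p$,
\[
\|u\|_{H^{s,p}}+\|L_Au\|_p\simeq\|\cG_\omega\nabla u\|_p+\|L_Au\|_p
\qquad(u\in D_p(A)).
\]
\end{lemma}

\begin{proof}
Here $w_j=r_j^{1-s}$, and $\|u\|_p\lesssim\|L_Au\|_p$. The estimate ``$\lesssim$''
follows from \eqref{eq:osc} and Poincar\'e's inequality. For the converse we use
\[
r^2\fint_{B(x,r)}|\nabla u|^2\lesssim\osc(x,3r)^2+r^4\fint_{B(x,2r)}|L_Au|^2
\qquad(r\le1).
\]
If $B(x,2r)\subset\Omega$, this is Caccioppoli's inequality for $u-c$. If $B(x,2r)$
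meets $\partial\Omega$, it is Caccioppoli's inequality for $u$, because then
$\fint_{B(x,3r)}|u|^2\lesssim\osc(x,3r)^2$ by \eqref{eq:thick}. Otherwise the left
hand side vanishes. Take $r=r_j$, multiply by $r_j^{-2s}$ and sum. Then apply
\eqref{eq:osc} and \eqref{eq:av1}. Radii larger than one contribute $O(\|u\|_p)$.
\end{proof}

\begin{theorem}\label{thm:hoelder}
Let $2\le p<\infty$ and $1<q<\infty$, and let $\cU\subset\cE_p$ be open and
non-empty.
\begin{enumerate}
\item Let $\frac12<\beta<1$. Every path in $\cU$ with $\omega_A(h)=o(h^\beta)$ has
maximal $L^q(L^p)$-regularity if and only if
\[
\|u\|_{H^{2-2\beta,p}}\le C\|L_Au\|_p\qquad(A\in\cU,\ u\in D_p(A))
\]
with a constant $C$ that is locally bounded on $\cU$.
\item Put
\[
s_p(A)=\sup\{s\in[0,1):D_p(A)\subset H^{s,p}\},\qquad
\beta_c=1-\tfrac12\inf_{A\in\cU}s_p(A).
\]
If $\beta_c<\beta\le1$, every $\beta$-H\"older path in $\cU$ has maximal
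$L^q(L^p)$-regularity. If $0<\beta<\beta_c$ or $\beta=\frac12$, some
$\beta$-H\"older path in $\cU$ does not.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:sobolev}. The
negative part of (b) follows from (a) if $\beta>\frac12$, and from
Theorem~\ref{thm:main}(b) if $\beta\le\frac12$.

Let $\beta>\beta_c$ and choose $2-2\beta<s'<s<\inf_{\cU}s_p$. No uniformity is
assumed in (b), and we obtain it by the argument behind Hartogs' lemma. Put
\[
N_j(A)=\sup_{\|g\|_p\le1}\|[\nabla L_A^{-1}g]_{r_j}\|_p,\qquad
\varphi_j(A)=\max\{0,j^{-1}\log_2N_j(A)\}\quad(j\ge1).
\]
As $N_j$ is the norm of a holomorphic operator function, $\varphi_j$ is continuous
and subharmonic on complex lines. By \eqref{eq:inverse} the $\varphi_j$ are locally
bounded, uniformly in $j$. The closed graph theorem and Lemma~\ref{lem:sobolev} give
$N_j(A)\le C_A2^{j(1-s)}$. Hence $\limsup_j\varphi_j\le1-s$ at every point of $\cU$.

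We claim that each $A_0\in\cU$ has a neighborhood on which $\varphi_j\le1-s'$ for all
large $j$. Otherwise there are $j_k\to\infty$ and $A_k$ with
$\|A_k-A_0\|_\infty\le4^{-k}\delta$ and $\varphi_{j_k}(A_k)>1-s'$. Here $\delta$ is
so small that the $\varphi_j$ are uniformly bounded on the closed $\delta$-ball about
$A_0$, which lies in $\cU$. This ball contains
\[
A^\zeta=A_0+\sum_{k\ge1}2^k\zeta_k(A_k-A_0)\qquad(|\zeta_k|\le1).
\]
The point $A_k$ corresponds to $\zeta_k=2^{-k}$, with all other coordinates zero. Let
$d\zeta$ be the Haar measure of the infinite torus. We use the Poisson inequality in
$\zeta_k$, followed by the sub-mean value inequality for a simultaneous rotation of
the other coordinates. This gives
\[
\varphi_{j_k}(A_k)\le\frac{1+2^{-k}}{1-2^{-k}}\int\varphi_{j_k}(A^\zeta)\,d\zeta .
\]
By Fatou's lemma the right hand side has limit superior at most $1-s<1-s'$, a
contradiction.

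So $N_j\lesssim2^{j(1-s')}$ on the range of any path in $\cU$. If the path is
$\beta$-H\"older, then
$\gamma_k\lesssim\sum_{j\ge k}2^{j(1-2\beta)}2^{j(1-s')}\to0$, and
Proposition~\ref{prop:sufficient} applies.
\end{proof}

For a single path there is a sufficient condition that involves only the critical
exponents of the frozen operators.

\begin{corollary}\label{cor:path}
Let $p,q\in(1,\infty)$, let $A$ be a $\beta$-H\"older path in $\cE_p$, and put
$p_*=\min_tp_+(A(t))$. Then $A$ has maximal $L^q(L^p)$-regularity provided
\[
\beta>\frac12\quad\text{if }p\le2,\qquad
\beta>1-\frac{1/p-1/p_*}{1-2/p_*}\quad\text{if }p>2 .
\]
In particular, every Lipschitz path in $\cE_p$ has maximal $L^q(L^p)$-regularity.
\end{corollary}

\begin{proof}
For $p\le2$ the square Dini condition holds. For $p>2$ the minimum $p_*$ is attained
by Theorem~\ref{thm:stability}, and \eqref{eq:inverse} gives
$\gamma_k\lesssim\sum_{j\ge k}2^{j(2-2\beta-\sigma)}$. By the assumption on $\beta$
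we have $\sigma>2-2\beta$ if $a$ is close to $p_*$.
\end{proof}

\subsection{Examples and comments}

The following family contains the examples of Meyers \cite{Mey63} and is of the type
found by Frehse \cite{Fre08}.

\begin{example}\label{ex:meyers}
Assume $0\in\Omega$. Let $\gamma\in\C$ satisfy $d=\Re\gamma>1-\frac n2$, and suppose
that $\kappa=\gamma(\gamma+n-2)/(n-1)\notin(-\infty,0]$. With
$\Pi=x\otimes x/|x|^2$ put
\[
A^\gamma=\kappa^{-1/2}\Pi+\kappa^{1/2}(\Id-\Pi).
\]
For $m>1$ we use this matrix in each component. Both eigenvalues have positive real
part, so $A^\gamma\in\cE$. A computation in polar coordinates shows that
$U=x_1|x|^{\gamma-1}\in W^{1,2}_{\mathrm{loc}}$ solves $\divv(A^\gamma\nabla U)=0$.
If $\eta\in C_c^\infty(\Omega)$ equals one near the origin, then
$u=\eta U\in D_p(A^\gamma)$ for all $p\ge2$. For small $r$ and $|x|\le r/2$ we have
$\fint_{B(x,r)}|\nabla u|^2\gtrsim r^{2d-2}$. With $\omega(h)=h^\beta$ it follows that
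\[
\|\cG_\omega\nabla u\|_p\gtrsim\limsup_j2^{j(2-2\beta-d-n/p)} .
\]
By Theorem~\ref{thm:main}, \eqref{eq:MR} therefore fails on every open
$\cU\subset\cE_p$ containing $A^\gamma$ if $\beta<1-\frac d2-\frac n{2p}$.

For $n=2$ and $\gamma=\frac12$ the matrix $A^\gamma$ is real and symmetric. For
$p>4$, maximal regularity thus fails for some paths arbitrarily close to it that are
H\"older continuous of an order greater than $\frac12$.
\end{example}

\begin{corollary}\label{cor:all}
Let $2<p<\frac{2n}{n-2}$, $1<q<\infty$ and $0<\beta<1$. Every path of elliptic
systems with $\omega_A(h)=o(h^\beta)$ has maximal $L^q(L^p)$-regularity if and only if
\[
\beta\ge\frac12+\frac n2\Bigl(\frac12-\frac1p\Bigr).
\]
\end{corollary}

\begin{proof}
Here $\cE_p=\cE$. For such $\beta$ we have
$V\hookrightarrow H^{2-2\beta,p}$ by Sobolev's theorem, so
Theorem~\ref{thm:hoelder}(a) applies. For smaller $\beta$ use
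Example~\ref{ex:meyers} with $\gamma=1-\frac n2+\varepsilon+i$ and small
$\varepsilon>0$. Then $(n-1)\kappa=(\varepsilon+i)^2-(\frac n2-1)^2$ is not real, as
required.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} characterizes classes of paths, not individual ones, and the
perturbations used for necessity are complex. The endpoints $p=p_\pm(A)$ are not
treated. For $p\le2$ the proof allows $O(\omega)$ in place of $o(\omega)$. For $p>2$
we do not know whether this is always possible. By Theorem~\ref{thm:hoelder}(b), in
the H\"older scale this question concerns only the exponent $\beta=\beta_c$.
\end{remark}

\end{document}
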